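\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\teich}{\mathcal T}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wplus}{\mathbin{\widetilde{+}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for iterated grafting and holonomy lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. We regard the points of its \textit{Teichm\"uller space} $\teich(S)$ both as marked Riemann surfaces and as marked hyperbolic surfaces. The \textit{Teichm\"uller distance} $d_\teich$ is half the logarithm of the least dilatation of a quasiconformal map respecting the markings.

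A \textit{multicurve} $\Gamma$ consists of disjoint, essential, pairwise non-homotopic simple closed curves $\gamma_1,\dots,\gamma_n$. It has \textit{length at most $L$} on $X\in\teich(S)$ if each hyperbolic length $l_X(\gamma_i)$ is at most $L$. Given a weighted multicurve $\lambda=\sum t_i\gamma_i$, the \textit{grafted surface} $\gr_\lambda X$ arises from $X$ by replacing each geodesic $\gamma_i$ with a flat cylinder of height $t_i$. We call $\lambda$ \textit{integral} if its weights are multiples of $2\pi$. By a theorem of Goldman \cite{Go}, integral graftings account for all complex projective structures with Fuchsian holonomy. For this reason Hensel \cite{He} calls the image of a path under $\gr_\lambda$, with $\lambda$ integral, a \textit{holonomy lift} of the path.

Let $\rho_{\lambda,X}:[0,\infty)\to\teich(S)$ be the unit speed Teichm\"uller ray from $X$ in direction $\lambda$. The main theorem of \cite{He} places all lifts $\gr_{u\lambda}\circ\rho_{\lambda,X}$, $u\in\NN$, in one tube around $\rho_{\lambda,X}$. It assumes that $\lambda$ is short on $X$. The radius of the tube is not explicit, and it depends on a lower bound for the lengths of the curves disjoint from $\lambda$. We remove both restrictions and determine the radius. Write $t_{\max}$ and $t_{\min}$ for the largest and the smallest weight of $\lambda$.

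\begin{theorem}[Lifts of Teichm\"uller rays]\label{thm:teich}
For each multicurve $\lambda=\sum t_i\gamma_i$ with positive weights there is a constant $C_\lambda$ such that the following holds for every $L>0$.
\begin{enumerate}[i)]
\item If $\lambda$ has length at most $L$ on $X$ and $\rho=\rho_{\lambda,X}$, then for all real $u,s\ge0$
$$\left|\,d_\teich\big(\gr_{u\lambda}\rho(s),\rho\big)-\frac14\log\frac{\pi+ut_{\max}}{\pi+ut_{\min}}\,\right|\le C_\lambda\log\big(1+e^{-2s}\sinh L\big).$$
\item Let $r_\lambda(L)$ be the supremum of $d_\teich(\gr_{u\lambda}\rho(s),\rho)$ over all such $X$, all $u\in\NN$ and all $s\geq0$. Then
$$r_\lambda(L)\le\frac14\log\frac{t_{\max}}{t_{\min}}+C_\lambda L .$$
If $\lambda$ has at least two components, then also
$$r_\lambda(L)\ge\frac14\log\frac{t_{\max}}{t_{\min}}+\frac{L}{C_\lambda}.$$
\end{enumerate}
\end{theorem}

For a single curve the radius is $O(e^{-\pi^2/L})$ as $L\to0$. We do not claim that the linear upper bound is optimal for a single long curve.

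The \textit{grafting rays} $s\mapsto\gr_{s\lambda}X$ have been compared with Teichm\"uller rays before. D\'iaz and Kim \cite{DK} bound the distance between the two, for multicurves, by a constant depending on $X$. Choi, Dumas and Rafi \cite{CDR} treat all measured laminations, with a constant depending on the injectivity radius of $X$. They also prove that the maps $\gr_\lambda$ are uniformly Lipschitz, which we use for the initial part of the ray. Gupta \cite{Gu} shows that each grafting ray is asymptotic to some Teichm\"uller ray. In Theorem \ref{thm:teich} the base point $\rho(s)$ of the grafting is allowed to be arbitrarily thin.

For lifts of grafting rays our constants are \textit{absolute}: they do not even depend on the genus. The statement uses Hensel's weighted sum. If $\lambda=\sum t_i\gamma_i$ and $\eta=\sum s_i\gamma_i$ have nonnegative weights, it is
$$\eta\wplus\lambda=\sum_i\Big(s_i+t_i+\frac{s_it_i}{\pi}\Big)\gamma_i .$$
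This operation multiplies the numbers $1+t_i/\pi$ and $1+s_i/\pi$, so it is commutative and associative.

\begin{theorem}[Lifts of grafting rays]\label{thm:rays}
There is an absolute constant $C$ such that the following holds whenever $\Gamma$ has length at most $L$ on $X$.
\begin{enumerate}[i)]
\item If $\lambda$ has positive weights on $\Gamma$, then every point $\gr_{u\lambda}\gr_{s\lambda}X$, $u,s\ge0$, lies within
$$\frac14\log\frac{t_{\max}}{t_{\min}}+C\log(1+L^3)$$
of the grafting ray from $X$ in direction $\lambda$.
\item If $\lambda$ and $\eta$ have nonnegative weights on $\Gamma$, then
$$d_\teich(\gr_\eta\gr_\lambda X,\gr_\lambda\gr_\eta X)\le C\log(1+L^3).$$
\item If $\lambda_1,\dots,\lambda_N$ are integral with positive weights on $\Gamma$, then
$$d_\teich\big(\gr_{\lambda_N}\cdots\gr_{\lambda_1}X,\ \gr_{\lambda_N\wplus\cdots\wplus\lambda_1}X\big)\le CL^3 .$$
\end{enumerate}
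\end{theorem}

This rests on a comparison of two successive graftings with a single one. The iteration and splitting theorems of \cite[Theorems 1.4 and 1.5]{He} bound the distance from $\gr_\eta\gr_\lambda X$ to $\gr_{\eta\wplus\lambda}X$ by $CL^{1/8}$, provided $L$ is small and the supports of $\lambda$ and $\eta$ are equal or disjoint. We know of no later improvement. Our main result gives the optimal order of this error for all lengths.

\begin{theorem}[Iteration theorem]\label{thm:iter}
There is an absolute constant $C$ with the following property. Let $L>0$ be arbitrary, let $\Gamma$ have length at most $L$ on $X$, and let $\lambda$ and $\eta$ have nonnegative weights on $\Gamma$. Then
$$d_\teich\big(\gr_\eta\gr_\lambda X,\ \gr_{\eta\wplus\lambda}X\big)\le C\log(1+L^3).$$
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
There is an absolute constant $c>0$ with the following property. For every $S$ and every $L>0$ there are $X\in\teich(S)$ and integral $\lambda,\eta$, supported on one curve of length at most $L$, such that
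$$d_\teich\big(\gr_\eta\gr_\lambda X,\ \gr_{\eta\wplus\lambda}X\big)\ge c\log(1+L^3).$$
For $L\le1$ there are also such examples in which $\lambda$ and $\eta$ are supported on two disjoint curves of length at most $L$.
\end{theorem}

Section \ref{sec:hyp} collects facts about hyperbolic annuli, and Section \ref{sec:maps} provides two ways of bounding Teichm\"uller distance. Theorem \ref{thm:iter} is proved in Section \ref{sec:iter}, following a plan given in Section \ref{sec:plan}. Section \ref{sec:lifts} contains the estimates for holonomy lifts. The examples showing optimality are in Section \ref{sec:opt}.

\section{Some facts on hyperbolic annuli}\label{sec:hyp}

Unless we say otherwise, $C$, $c$ and the constants in $O(\cdot)$ are positive and absolute, and they may change from line to line. Conformal metrics are written as length densities. The hyperbolic metric of $X$ is $h_X$, and $d_X$ is its distance function on the universal cover $\wt X$. Hyperbolic lengths \cite{W1} and extremal lengths of curves on $X$ and $X'$ differ by a factor of at most $e^{2d_\teich(X,X')}$.

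We use Ahlfors' \textit{maximum principle} \cite{Ah} in the following form. If $h$ has curvature $-1$ and $\varphi$ is locally a maximum of finitely many smooth metrics of curvature at most $-1$, then $\varphi/h$ has no local maximum with value greater than $1$.

The annulus $A(a,b)=\{w=x+iy: a<y<b\}/\ZZ$ has modulus $b-a$ and hyperbolic metric
$$h_{a,b}(y)=\frac{\pi/(b-a)}{\sin\big(\pi(y-a)/(b-a)\big)}.$$
The annular cover of $X$ belonging to a simple closed geodesic $\gamma$ of length $l$ is $A(0,\pi/l)$. The distance $d$ of a point from its core satisfies $\cosh d=1/\sin(ly)$. If an essential loop through that point has length $\ell$, then
\begin{equation}\label{eq:loop}
\sinh(\ell/2)\ge\sinh(l/2)\cosh d .
\end{equation}
The \textit{standard collar} $\{\sinh d<1/\sinh(l/2)\}$ embeds in $X$, and disjoint geodesics have disjoint standard collars \cite{Bu}. In our coordinates the collar is $A(y_0,\pi/l-y_0)$, where $\tan(ly_0)=\sinh(l/2)$. Hence $y_0\le1/2$, and the modulus of the collar is
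\begin{equation}\label{eq:collar}
\frac2l\arcsin\frac1{\cosh(l/2)}\ge\frac{2}{\sinh l}.
\end{equation}

Now let $Y=\gr_\lambda X$, where $\lambda=\sum t_i\gamma_i$ and $t_i\ge0$. Put
$$l_i=l_X(\gamma_i),\qquad l_i'=l_Y(\gamma_i),\qquad M_i=\frac{\pi+t_i}{l_i},\qquad a_i=\frac{\pi}{M_i}.$$
The collar of $\gamma_i$ together with the grafting cylinder is the \textit{extended collar} $A(y_0,M_i-y_0)\subset Y$.

For each component $P$ of $\wt X\setminus\wt\Gamma$, the inclusion $P\subset\wt Y$ extends to a holomorphic embedding of the whole plane $\wt X$. Its image is the maximal round disc belonging to $P$ in Thurston's description of projective structures, see \cite[\S4]{Du}. Restrict this embedding to the half-plane which contains $P$ and is bounded by a lift of $\gamma_i$ in $\partial P$, and do the same on the other side of this lift. This extends the chart of the extended collar to a holomorphic immersion $j_i:A(0,M_i)\to Y$. The Schwarz lemma gives the known estimates (\cite{McM}, \cite[Proposition 3.4]{DK})
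\begin{equation}\label{eq:schwarz}
h_Y\le h_X\ \text{ on }X\setminus\Gamma,\qquad j_i^*h_Y\le h_{0,M_i},\qquad l_i'\le a_i .
\end{equation}

\section{Straightening maps and quasi-isometries}\label{sec:maps}

\subsection{Straightening}
The first lemma says that inserting a cylinder in the middle of a long annulus is almost a grafting. It replaces the shearing and twisting maps of \cite{He}. Fortier Bourque \cite{FB} also uses distortion estimates in long cylinders to study such insertions.

\begin{lemma}[Straightening]\label{lem:straight}
There is an absolute constant $H_0$ with the following property. Let $H\ge H_0$, and let $\phi_i:A(-H,H)\to Y$ be disjoint conformal embeddings in a surface $Y\in\teich(S)$, with cores homotopic to the curves $\gamma_i$. Let $Y'$ be obtained by inserting a cylinder of modulus $b_i\ge0$ along each parametrized circle $\phi_i|_{\RR/\ZZ}$. Then
$$d_\teich(Y',\gr_\mu Y)\le Ce^{-2\pi H},\qquad\text{where }\mu=\sum b_i\,l_Y(\gamma_i)\,\gamma_i .$$
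\end{lemma}

\begin{proof}
Put $\epsilon=e^{-2\pi H}$. Lift $\phi_i$ to the annular cover of $Y$, and then to a univalent function $f$ on the strip $|y|<H$ with $f(w+1)=f(w)+1$. Bieberbach's inequality gives $|f''/f'|\le4$ for $|y|\le H-1$. The periodic functions $(f(w+r)-f(w))/r$, $0<r\le1$, have no zeros and join $f'$ to the constant $1$. So $f'$ has winding number zero, and the constant Fourier coefficient of $f''/f'$ vanishes. Its $k$-th coefficient is at most $4e^{-2\pi|k|(H-1)}$ in absolute value. Thus $f''/f'=O(\epsilon)$ for $|y|\le2$. Since $f'$ has mean $1$ on horizontal circles, there is a constant $w_0$ with
$$f'(w)=1+O(\epsilon),\qquad f(w)=w+w_0+O(\epsilon)\qquad(|y|\le2).$$

Fix a smooth function $\chi(y)$ which is supported in $(-1,1)$ and equals $1$ near $0$. The maps $f_r=f+r\chi\cdot(w+w_0-f)$, $0\le r\le1$, have derivative $\mathrm{id}+O(\epsilon)$ on $|y|\le2$. For large $H_0$ they are therefore embeddings there. They agree with $f$ for $|y|\ge1$, so they all map the strip $|y|<1$ onto the same set. The maps $f_1\circ f^{-1}$, taken for all $i$, now define a $(1+O(\epsilon))$-quasiconformal diffeomorphism of $Y$. It is isotopic to the identity and supported in the annuli $\phi_i(A(-1,1))$.

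This diffeomorphism sends $\phi_i|_{\RR/\ZZ}$ to the horizontal circle $x\mapsto x+w_0$ of the annular cover. The circles foliating $\phi_i(A(-1,1))$ have hyperbolic length at most $h_{-H,H}(1)\le1$, so by \eqref{eq:loop} this annulus lies in the standard collar. Inserting a cylinder along any horizontal circle of the collar gives the same marked surface as inserting it along the geodesic. Extending the diffeomorphism by the identity on the inserted cylinders proves the lemma.
\end{proof}

\subsection{Quasi-isometries}
A \textit{$K$-quasi-isometry} is one whose multiplicative, additive and density constants are all at most $K$. We need a dilatation bound which is polynomial in $K$, and we obtain it by combining known results on earthquakes. The use of complex earthquakes for dilatation bounds goes back to \cite{EMM}.

\begin{prop}[From quasi-isometries to distance]\label{prop:qi}
Let $K\ge2$ and $Z_1,Z_2\in\teich(S)$. If there is a $\pi_1(S)$-equivariant $K$-quasi-isometry $\wt Z_1\to\wt Z_2$ of the hyperbolic metrics, then $d_\teich(Z_1,Z_2)\le C\log K$.
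\end{prop}

\begin{proof}
For a measured lamination $\mu$ on $Z$, let $\|\mu\|_Z$ be the supremum of the measures of transverse geodesic arcs of length one, and let $E_\mu$ be the earthquake along $\mu$. For four points in cyclic order put $\mathrm{cr}(a,b,c,d)=\frac{(b-a)(d-c)}{(c-b)(d-a)}$. We use three facts.
\begin{enumerate}[(a)]
\item If a left or right earthquake of $\HH^2$ along $\mu$ has boundary map $f$, then $\|\mu\|\le C\sup|\log\mathrm{cr}(fQ)|$, where $Q$ ranges over the quadruples with $\mathrm{cr}(Q)=1$ (\cite{GHL}, \cite{Hu}).
\item There is an absolute $c_0>0$ such that $\|\mu\|_Z\le c_0$ implies $d_\teich(Z,\gr_\mu Z)\le C$. Indeed, bending along $\mu$ then gives a bilipschitz embedded convex pleated plane \cite[Theorem 4.2]{EMM}. The domain facing it covers $\gr_\mu Z$ \cite[\S2]{McM}, and Sullivan's theorem \cite{EM} gives an equivariant map of absolutely bounded dilatation between the two.
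\item With the appropriate direction of shearing, $x+iy\mapsto\gr_{y\mu}E_{x\mu}Z$ is a holomorphic map $\HH^2\to\teich(S)$ \cite[\S2]{McM}. By Royden's theorem \cite{Ro} it does not increase distances.
\end{enumerate}

By the earthquake theorem \cite{K2} we can write $Z_2=E_\mu Z_1$. The earthquake and the quasi-isometry have the same boundary map $f$. If $D_1,D_2$ are the distances between opposite sides of the ideal quadrilateral $Q$, then the numbers $\sinh^2(D_j/2)$ are $\mathrm{cr}(Q)^{\pm1}$. For $\mathrm{cr}(Q)=1$ both distances are less than $2$. The image of a geodesic lies within $CK^3$ of a geodesic, by the quantitative Morse lemma \cite{GS}. So both distances for $fQ$ are at most $CK^3$, and $|\log\mathrm{cr}(fQ)|\le CK^3$. By (a), $\|\mu\|_{Z_1}\le K^C$. The same argument applies to a quasi-inverse and the inverse earthquake, so $\|\mu\|_{Z_2}\le K^C$.

Let $y=c_0K^{-C}$. By (b), $\gr_{y\mu}Z_j$ is at bounded distance from $Z_j$ for $j=1,2$. By (c), the distance between these two grafted surfaces is at most $d_{\HH^2}(iy,1+iy)=2\arcsinh\frac1{2y}=O(\log K)$.
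\end{proof}

\section{The iteration theorem}\label{sec:iter}

\subsection{Notation and plan of the proof}\label{sec:plan}
We keep the notation of Section \ref{sec:hyp}, let $\eta=\sum s_i\gamma_i$, and put
$$Y=\gr_\lambda X,\qquad Z=\gr_\eta Y,\qquad W=\gr_{\eta\wplus\lambda}X,\qquad\Lambda=2+L.$$
Let $\delta_i\subset Y$ be the middle circle of the $i$-th grafting cylinder, which is the old geodesic $\gamma_i$ if $t_i=0$. Let $\gamma_i'$ be the hyperbolic geodesic of $Y$ homotopic to it. As in \cite{He}, we view both $Z$ and $W$ as surgeries on $Y$. For $Z$ one inserts cylinders of moduli $s_i/l_i'$ along the $\gamma_i'$. For $W$ one inserts cylinders of moduli $s_i/a_i$ along the $\delta_i$.

For small $L$, Lemma \ref{lem:straight} shows that the place of insertion hardly matters, so it suffices to compare $l_i'$ with $a_i$. This is done in Section \ref{sec:length}.

For large $L$ we work coarsely. Section \ref{sec:taper} introduces an explicit metric on $Y$ in which $\delta_i$ has length exactly $a_i$, and compares it with $h_Y$. Section \ref{sec:cores} shows that the $\delta_i$ behave like geodesics. In Section \ref{sec:comp} we build a quasi-isometry $\wt W\to\wt Z$ with constants polynomial in $\Lambda$, to which Proposition \ref{prop:qi} applies.

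\subsection{Lengths of short curves}\label{sec:length}
The next lemma is an analogue, uniform in the surface and in the weights, of the expansions of the hyperbolic metric under plumbing in \cite{W2} and \cite{OW}. Like them, it compares $h_Y$ with a metric patched together from simpler ones.

\begin{lemma}[Length estimate]\label{lem:length}
If $L\le1/10$, then $M_i\le\pi/l_i'\le M_i+12L^2$ for all $i$.
\end{lemma}

\begin{proof}
The first inequality is in \eqref{eq:schwarz}. Put $b=6L^2$, and let $k_i=h_{-b,M_i+b}$ on the $i$-th extended collar. For $1\le y\le2$ we have $h_X=l_i/\sin(l_iy)$. Since $1\le x/\sin x\le1+x^2/5$ for $0<x\le1$,
$$\frac{k_i(1)}{h_X(1)}\le\frac{1+L^2}{1+6L^2}<\frac1{(1+3L^2)(1+L^2)}\le\frac{k_i(2)}{h_X(2)}.$$
Choose $\theta$ strictly between the two middle terms, so that $0.9<\theta<1$. Define a metric $\varphi$ on $Y$ as $k_i$ on $A(2,M_i-2)$, as $\theta h_X$ outside the annuli $A(1,M_i-1)$, and as the larger of the two on the bands in between. By the choice of $\theta$, it equals $\theta h_X$ near the outer edge of each band and $k_i$ near the inner edge. The maximum principle gives $\varphi\le h_Y$.

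The geodesic $\gamma_i'$ has length at most $1/10$. If it avoided all annuli $A(2,M_j-2)$, it would be a curve on $X$. By \eqref{eq:loop} its $h_X$-length $\ell$ would satisfy $\sinh(\ell/2)\ge\sinh(l_i/2)/\sin(2l_i)\ge1/4$, which contradicts $\theta\ell\le1/10$. So it meets some $A(2,M_j-2)$. It cannot cross a band, since that takes length at least $\theta\log2$. Hence it lies in $A(1,M_j-1)$, and $j=i$. On this annulus $h_Y\ge k_i\ge\pi/(M_i+2b)$, so $l_i'\ge\pi/(M_i+2b)$.
\end{proof}

\subsection{The tapered metric}\label{sec:taper}
From here on $L$ is arbitrary. The \textit{Thurston metric} $\tau$ of $Y$ is $h_X$ on $X\setminus\Gamma$ and the flat product metric on the cylinders $\gamma_i\times[0,t_i]$. Its lift to $\wt Y$ is CAT(0), and collapsing the cylinders is a $1$-Lipschitz map to $X$. Define $\omega=1$ on $X\setminus\Gamma$ and
$$\omega=\frac{\pi}{\pi+2y}$$
on the cylinders, where $y$ now denotes the $\tau$-distance to the boundary of the cylinder. We call $\sigma=\omega\tau$ the \textit{tapered metric} of the grafting, and write $d_\sigma$ for its distance function on $\wt Y$. It has three elementary properties.

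First, $h_Y\le\sigma$. This follows from \eqref{eq:schwarz} and the inequality $\sin x\ge2x/\pi$ on $[0,\pi/2]$.

Second, $|\omega'|=\frac2\pi\omega^2$. So along a path of $\sigma$-length at most $1$, the function $\omega$ varies by a factor of at most $e$.

Third, tapering is compatible with $\wplus$. On $\delta_i$ we have $\omega=\omega_i:=\pi/(\pi+t_i)$, so $\delta_i$ has $\sigma$-length $a_i$. Parametrize $\delta_i$ by $\sigma$-arclength, and obtain $W$ from $Y$ by inserting the \textit{new cylinders} $\delta_i\times[0,s_i]$. A point at depth $y'$ in a new cylinder has depth $y=t_i/2+y'/\omega_i$ for the Thurston metric of $W$, and
$$\frac{\pi}{\pi+2y}=\omega_i\cdot\frac{\pi}{\pi+2y'}.$$
Therefore the tapered metric $\sigma_W$ of $W=\gr_{\eta\wplus\lambda}X$ equals $\sigma$ outside the new cylinders. On them it is $\pi/(\pi+2y')$ times the product metric. The tapered metric $\sigma_Z$ of $Z=\gr_\eta Y$ has the same description, with $h_Y$ and $\gamma_i'$ in place of $\sigma$ and $\delta_i$.

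\begin{lemma}[Isoperimetric inequality]\label{lem:iso}
Every smooth compactly supported function $f\ge0$ on $\wt Y$ satisfies
$$\int f\,dA_\sigma\le C\Lambda\int|\nabla f|_\sigma\,dA_\sigma .$$
\end{lemma}

\begin{proof}
Discard the curves of weight zero. Then $\wt Y$ consists of flat strips and a hyperbolic part, which we identify with a subset of $\wt X=\HH^2$.

\textbf{The hyperbolic part.} The form $\beta=d(\operatorname{Re}z)/\operatorname{Im}z$ on $\HH^2$ has norm $1$, and $d\beta$ is the area form. Its restriction to a geodesic is either $0$ or $\pm dx/\cosh x$ for a suitable arclength parameter $x$. Extend $\beta$ over the corresponding strip by $0$ or by $\pm d\big(\arctan\sinh(\omega x)\big)$, respectively. The extension is closed on the strip and has the same restriction as $\beta$ to both boundary lines. Its $\sigma$-norm is at most $(1+\frac2\pi|\omega x|)/\cosh(\omega x)\le2$. By Stokes' theorem,
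\begin{equation}\label{eq:hyp}
\int_{\text{hyperbolic part}}f\,dA_\sigma=-\int df\wedge\beta\le2\int|\nabla f|_\sigma\,dA_\sigma .
\end{equation}

\textbf{The strips.} Let $P$ be a component of the hyperbolic part and let $g\subset\partial P$ be a lift of $\gamma_i$. For each other boundary geodesic $g'$ of $P$, consider the set of points of $g$ at distance less than $\arcsinh1$ from $g'$. These sets are proper open subsets of $g$. They are pairwise disjoint: from a common point of two of them, three disjoint half-planes would be seen under angles $\pi$, more than $\pi/2$, and more than $\pi/2$. So they do not cover $g$. Hence some point of $g$ has distance at least $\arcsinh 1>3/4$ from all other boundary geodesics of $P$.

Tile $g$ by intervals $I$ of length $l_i$ centred at the translates of this point. Let $J\subset I$ be the concentric interval of length $\min(l_i,1/2)$. Let $D=J\times[-1/4,0]$, in Fermi coordinates, be the union of the perpendicular segments of length $1/4$ from $J$ into $P$. The points of $D$ are closer to $g$ than to any other boundary geodesic of $P$. So the sets $D$, for all choices of $P$, $g$ and $I$, have disjoint interiors.

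Let $B=I\times[0,t_i/2]$ be the adjacent piece of the strip. For $(x,y)\in B$ and $(x',y')\in D$,
$$f(x,y)\le f(x',y')+\int_I|\partial_xf(r,y)|\,dr+\int_{-1/4}^{y}|\partial_yf(x',r)|\,dr .$$
Multiply by $\omega(y)^2$, integrate over $(x,y)$, and average over $(x',y')$. On $B$ we have $\omega^2\le\omega$, $\int_r^{t_i/2}\omega^2\le\frac\pi2\omega(r)$ and $|\nabla f|_\sigma dA_\sigma=|\nabla f|_\tau\,\omega\,dx\,dy$. On $D$ the area form is at least $dx\,dy$. Since $l_i/|J|\le2\Lambda$, we get
$$\int_Bf\,dA_\sigma\le C\Lambda\int_Df\,dA_\sigma+C\Lambda\int_{B\cup D}|\nabla f|_\sigma\,dA_\sigma .$$
The pieces $B$ tile the strips. Sum over them and use \eqref{eq:hyp}.
\end{proof}

\begin{prop}[Coarse uniformization]\label{prop:coarse}
On $\wt Y$ we have
$$d_Y\le d_\sigma\le C\Lambda^2(d_Y+1).$$
\end{prop}

\begin{proof}
Lemma \ref{lem:iso} applied to $f^2$, together with the Cauchy--Schwarz inequality, gives
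$$\int f^2\,dA_\sigma\le C\Lambda^2\int|\nabla f|_\sigma^2\,dA_\sigma .$$
The last integral is conformally invariant, so we may compute it with $h_Y$. Choosing a fixed radial cutoff function for $f$, we see that every hyperbolic ball of radius $2$ has $\sigma$-area at most $C\Lambda^2$.

The $\sigma$-ball of radius $1$ about a point $p$ contains the $\tau$-ball of radius $1/(e\,\omega(p))$, and $\omega\ge\omega(p)/e$ on it. Balls in a CAT(0) plane have at least the Euclidean area. So this $\sigma$-ball has $\sigma$-area at least $\pi e^{-4}$.

On a hyperbolic segment of length at most $1$, choose a maximal set of points with mutual $\sigma$-distances at least $2$. Their open unit $\sigma$-balls are disjoint. Since $h_Y\le\sigma$, they lie in one hyperbolic ball of radius $2$. Hence there are at most $C\Lambda^2$ points. The open $\sigma$-balls of radius $2$ about them cover the segment, which is connected. Its $\sigma$-diameter is therefore at most $C\Lambda^2$, and the proposition follows.
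\end{proof}

Since $l_i'\le L$, the proposition also holds for $\sigma_Z$, and of course for $\sigma_W$.

\subsection{The core curves}\label{sec:cores}

\begin{lemma}[Cores are nearly geodesic]\label{lem:cores}
Let $\wt\delta$ and $\wt\gamma'$ be corresponding lifts of $\delta_i$ and $\gamma_i'$, parametrized by arclength for $\sigma$ and $h_Y$ respectively.
\begin{enumerate}[i)]
\item $1\le a_i/l_i'\le C\Lambda^3$.
\item $|x-x'|\le C\Lambda^2\,d_\sigma(\wt\delta(x),\wt\delta(x'))$ for all $x,x'$.
\item There is a number $R\le C\Lambda$, independent of $i$, such that $d_Y\big(\wt\delta(x),\wt\gamma'(xl_i'/a_i)\big)\le R$ for all $x$, if the origin of $\wt\gamma'$ is chosen suitably.
\end{enumerate}
\end{lemma}

\begin{proof}
A path of $\sigma$-length $d\le1$ which contains a point with $\omega\ge\omega_i$ has $\tau$-length at most $ed/\omega_i$. Every loop homotopic to $\gamma_i$ contains such a point, because it either lies in the $i$-th cylinder or meets $\{\omega=1\}$. Its $\tau$-length is at least $l_i=a_i/\omega_i$. So its $\sigma$-length is at least $\min(1,a_i/e)\ge a_i/(e\Lambda)$.

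A generic closed curve of winding number $k\geq1$ in the annular cover splits at its double points into simple loops, at least $k$ of which are essential. So if $g$ generates the stabilizer of $\wt\delta$, then
\begin{equation}\label{eq:power}
d_\sigma(p,g^kp)\ge\frac{ka_i}{e\Lambda}\qquad(p\in\wt Y).
\end{equation}
Apply Proposition \ref{prop:coarse}, divide by $k$ and let $k\to\infty$. Together with \eqref{eq:schwarz} this gives i).

For ii), put $r=|x-x'|$ and $d=d_\sigma(\wt\delta(x),\wt\delta(x'))$. The $\tau$-distance of the two points is $r/\omega_i$. If $d\le1$, the first sentence of the proof gives $r\le ed$. If $d>1$, then \eqref{eq:power} with $k=\lfloor r/a_i\rfloor$ gives $ka_i\le e\Lambda(d+a_i)$. Hence $r\le(k+1)a_i\le C\Lambda^2d$.

For iii), note that $\delta_i$ has hyperbolic length at most $a_i$. By \eqref{eq:loop} and i),
$$\cosh d_Y(\wt\delta(0),\wt\gamma')\le\frac{\sinh(a_i/2)}{\sinh(l_i'/2)}\le C\Lambda^3e^{L/2}.$$
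So we can choose $\wt\gamma'(0)$ within $C\Lambda$ of $\wt\delta(0)$. The distance in iii) is $2$-Lipschitz in $x$ and periodic with period $a_i\le L$, which proves the claim.
\end{proof}

\subsection{Comparison maps}\label{sec:comp}

\begin{prop}[Coarse comparison map]\label{prop:comp}
There is an equivariant $\Lambda^C$-quasi-isometry $\wt W\to\wt Z$ of the hyperbolic metrics.
\end{prop}

\begin{proof}
By Proposition \ref{prop:coarse} we may use the metrics $\sigma_W$ and $\sigma_Z$ instead. In this proof only the curves with $s_i>0$ are considered, and a \textit{strip} is a lift of an open new cylinder. Let $T$ be the tree dual to the lifts of these curves, with edge lengths $s_i$.

For $V\in\{W,Z\}$ there are two equivariant maps. The map $\kappa:\wt V\to\wt Y$ collapses each strip to a line, and the map $\xi:\wt V\to T$ projects each strip to its edge. For a vertex $v$, the map $\kappa$ identifies $\xi^{-1}(v)$ with a closed region of $\wt Y$. For $V=W$ we call this region $F_v$; it is bounded by lifts of the $\delta_i$. For $V=Z$ we call it $F_v'$; it is bounded by the corresponding lifts of the $\gamma_i'$.

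\textbf{Step 1: $\kappa$ and $\xi$ control distance.} We claim that
\begin{equation}\label{eq:product}
d_{\sigma_V}(p,q)\le C\Lambda^4\big(d_Y(\kappa p,\kappa q)+1\big)+d_T(\xi p,\xi q).
\end{equation}
Let $V=W$. By Proposition \ref{prop:coarse}, there is a path from $\kappa p$ to $\kappa q$ of $\sigma$-length at most $C\Lambda^2(d_Y(\kappa p,\kappa q)+1)$. If $p$ and $q$ lie in one strip, the claim follows from Lemma \ref{lem:cores} ii).

Otherwise let $v_0,\dots,v_k$ be the vertices on the segment from $\xi p$ to $\xi q$. The path must cross the lines $F_{v_{j-1}}\cap F_{v_j}$ in order. So it can be cut into consecutive subpaths, the $j$-th of which has both endpoints in $F_{v_j}$. Each excursion of this subpath out of $F_{v_j}$ leaves and returns through the same boundary line. Replace it by an arc of that line. By Lemma \ref{lem:cores} ii), the total length grows by a factor of at most $C\Lambda^2$. The subpaths now lift to $\wt W$ without change of length. Join them to each other and to $p$ and $q$ by segments across the strips. These segments have total length at most $d_T(\xi p,\xi q)$, which proves \eqref{eq:product}.

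For $V=Z$ the same argument works with $h_Y$ in place of $\sigma$, since the boundary lines are then geodesics.

\textbf{Step 2: the maps.} The line $\wt\delta$ lies in the closed hyperbolic $R$-neighbourhood of $\wt\gamma'$. A point outside this neighbourhood is therefore on corresponding sides of the two lines. A point inside it is within $R$ of $\wt\gamma'$ and within $2R$ of $\wt\delta$. It follows that $F_v$ and $F_v'$ have Hausdorff distance at most $2R$ for $d_Y$.

Define $\Phi:\wt W\to\wt Z$ on the strips by $(x,y)\mapsto(xl_i'/a_i,y)$. Here we use the parametrizations of Lemma \ref{lem:cores} iii), chosen for one lift of each curve and transported by the deck group. On $F_v$, let $\Phi$ assign to each point a $d_Y$-nearest point of $F_v'$. Define $\Psi:\wt Z\to\wt W$ as the inverse of $\Phi$ on the strips, and by nearest points of $F_v$ on $F_v'$. The deck group acts freely, so the nearest points can be chosen equivariantly. Continuity is not required. Both maps preserve $\xi$ and move $\kappa$ by at most $2R$.

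\textbf{Step 3: the estimates.} By \eqref{eq:product}, the maps $\Psi\Phi$ and $\Phi\Psi$ move points by at most $C\Lambda^5$.

Suppose $p,q\in\wt V$ are joined by a path of $\sigma_V$-length at most $1$. If the path lies in one strip, its image has length at most $C\Lambda^3$, by Lemma \ref{lem:cores} i). Otherwise the tapering factor $\pi/(\pi+2y')$ of the new cylinders is at least $1/e$ along the path. Then $d_Y(\kappa p,\kappa q)\le e$ and $d_T(\xi p,\xi q)\le e$. By \eqref{eq:product}, the images of $p$ and $q$ are at distance at most $C\Lambda^5$.

Thus $\Phi$ and $\Psi$ send points at distance $d$ to points at distance at most $C\Lambda^5(d+1)$, and they are inverse to each other up to an error of $C\Lambda^5$. Since $\Lambda\ge2$, the proposition follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
Choose $L_0\le1/10$ with $\frac{\pi}{2L_0}-\frac12\ge H_0$. For $L\ge L_0$, Propositions \ref{prop:comp} and \ref{prop:qi} give
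$$d_\teich(Z,W)\le C\log(2+L)=O(\log(1+L^3)).$$

Let $L\le L_0$. Each extended collar contains a copy of $A(-H,H)$ centred at $\delta_i$, with $H=\frac\pi{2L}-\frac12$. By Lemma \ref{lem:straight}, $Z$ is within $Ce^{-\pi^2/L}$ of the surface obtained from $Y$ by inserting cylinders of moduli $s_i/l_i'$ along the $\delta_i$. Scaling the heights of these cylinders by $l_i'/a_i$ produces $W$. By Lemma \ref{lem:length}, $1\le a_i/l_i'\le1+12L^2/M_i\le1+4L^3$. Hence
$$d_\teich(Z,W)\le2L^3+Ce^{-\pi^2/L}=O(\log(1+L^3)).\qedhere$$
\end{proof}

\section{Holonomy lifts}\label{sec:lifts}

\subsection{Grafting rays}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
For i) we may assume $u+s>0$. The weights of $(u\lambda)\wplus(s\lambda)$ are $k_it_i$, where $k_i=u+s+ust_i/\pi$. Note that $k_{\max}/k_{\min}\le t_{\max}/t_{\min}$. Scaling the cylinders to the heights $\sqrt{k_{\max}k_{\min}}\,t_i$ reaches the grafting ray and moves the surface by at most $\frac14\log(k_{\max}/k_{\min})$. Now apply Theorem \ref{thm:iter}.

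Part ii) follows from Theorem \ref{thm:iter} and the commutativity of $\wplus$.

For iii), put $X_k=\gr_{\lambda_k}\cdots\gr_{\lambda_1}X$ and $\mu_k=\lambda_N\wplus\cdots\wplus\lambda_{k+1}$, with $\mu_N=0$. By \eqref{eq:schwarz}, $\Gamma$ has length at most $3^{-k}L$ on $X_k$. Theorem \ref{thm:iter} gives $d_\teich(\gr_{\mu_{k+1}}X_{k+1},\gr_{\mu_k}X_k)\le C\,27^{-k}L^3$. Sum over $0\le k<N$.
\end{proof}

\subsection{Teichm\"uller rays}\label{sec:teich}
In this subsection $\lambda$ has positive weights, and all constants may depend on $\lambda$.

Each surface carries a unique quadratic differential $q$ whose horizontal foliation consists of cylinders of heights $t_i$ around the curves $\gamma_i$ \cite[\S21]{St}. Let $m_i$ be their moduli and $c_i=t_i/m_i$ their circumferences. The area of $q$ is
$$E=\sum t_ic_i=\sum c_i^2m_i .$$
Every loop homotopic to $\gamma_i$ has $q$-length at least $c_i$, and every nonsingular closed $q$-geodesic in this class is a horizontal circle of the $i$-th cylinder. Moving by $s$ along the Teichm\"uller ray multiplies all $m_i$ by $e^{2s}$ and $E$ by $e^{-2s}$.

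An annulus of modulus $b$ around $\gamma_i$ has $q$-area at least $c_i^2b$. So disjoint annuli of moduli $b_i$ around the $\gamma_i$ satisfy $\sum c_i^2b_i\le E$, and the Cauchy--Schwarz inequality gives $E\le\sum t_i^2/b_i$. Applying this to the collars of $X$, we see from \eqref{eq:collar} that the area $E(s)$ at $\rho(s)$ satisfies
\begin{equation}\label{eq:area}
E(s)\le Ce^{-2s}\sinh L .
\end{equation}

In the next lemma and the following proof, $l_i$ is the hyperbolic length of $\gamma_i$ on the surface carrying $q$. By the Schwarz lemma, $l_i\le\pi/m_i\le CE$.

\begin{lemma}[Moduli of the flat cylinders]\label{lem:strebel}
There is a constant $E_0>0$ such that $E\le E_0$ implies
$$0\le\pi-m_il_i\le C\,l_i\log(2+E/l_i)=O(E).$$
\end{lemma}

\begin{proof}
The last estimate holds because $l_i\log(2+E/l_i)\le l_i+E$. Centre the coordinates on the $i$-th collar, so that it contains $A(-H_i,H_i)$ with $H_i=\frac\pi{2l_i}-\frac12$. The annulus $A(1-H_i,H_i-1)$ has modulus $\pi/l_i-3\ge m_i-3$, and so its $q$-area is at least $c_i^2(m_i-3)$. The complement of these annuli therefore has area at most $3\sum c_i^2\le CE^2$.

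Fix $i$, put $H=H_i$, and write $q=Q(w)\,dw^2$ with $Q=\sum Q_ke^{2\pi ikw}$. Each of the two bands $H-1<|y|<H$ contains a circle on which $\int|Q|\,dx\le CE^2$. Hence $|Q_k|\le CE^2e^{-2\pi|k|(H-1)}$, and
$$|Q-Q_0|\le CE^2e^{-2\pi(H-|y|)}\qquad(|y|\le H-2).$$
On the circle $y=0$ we have $\max|Q|\ge c_i^2\ge(t_il_i/\pi)^2$, while the error above is at most $CE^2l_i^2$. So $|Q_0|\ge l_i^2/C$ if $E_0$ is small. Put $H'=H-B\log(2+E/l_i)$, with a constant $B$ so large that
$$|Q/Q_0-1|\le\tfrac1{100}\,e^{-2\pi(H'-|y|)}\qquad(|y|\le H').$$
Since $l_i(H-H')=O(E)$, we have $H'>2$ if $E_0$ is small.

The mean $\nu$ of $\sqrt{Q/Q_0}$ on a horizontal circle does not depend on the circle. Evaluating it at $y=0$ gives $|\nu-1|\le\frac1{100}e^{-2\pi H'}$. The function $\zeta(w)=\nu^{-1}\int_0^w\sqrt{Q/Q_0}$ thus satisfies $\zeta(w+1)=\zeta(w)+1$ and $|\zeta'-1|\le\frac1{40}e^{-2\pi(H'-|y|)}$. It is injective on the strip $|y|\le H'$, and $|\zeta(w)-w|<1$ there. So its image contains the strip $|\operatorname{Im}\zeta|<H'-1$, on which $q$ is a constant multiple of $d\zeta^2$. We have found an annulus of modulus $2H'-2$ foliated by nonsingular closed $q$-geodesics homotopic to $\gamma_i$. Hence $m_i\ge2H'-2$, which is the claim.
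\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teich} i) and of the upper bound in ii)]
Let $m_i$, $l_i$ and $E$ refer to $\rho(s)$, and put
$$G=\gr_{u\lambda}\rho(s),\qquad D=\frac14\log\frac{\pi+ut_{\max}}{\pi+ut_{\min}}\le\frac14\log\frac{t_{\max}}{t_{\min}} .$$
By \eqref{eq:area}, part i) follows once we show that $|d_\teich(G,\rho)-D|\le C\log(1+E)$. The upper bound in ii) then holds because $1+\sinh L\le e^L$.

Suppose first that $E\le E_1$ for a sufficiently small constant $E_1$. Apply Lemma \ref{lem:straight} to the cylinders of $q$, with $H=\frac12\min m_i\ge1/(CE)$. It shows that $G$ is within $O(E)$ of the surface obtained by multiplying the height of the $i$-th cylinder by
$$k_i=1+\frac{ut_i}{m_il_i}=\Big(1+\frac{ut_i}\pi\Big)(1+O(E)).$$
Here we used Lemma \ref{lem:strebel}. Define $s_1\ge s$ by $e^{2(s_1-s)}=\sqrt{k_{\max}k_{\min}}$. Scaling the cylinders gives
$$d_\teich(G,\rho(s_1))\le\tfrac14\log(k_{\max}/k_{\min})+O(E)=D+O(E).$$

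For the opposite inequality, let $\rho(s_2)$ be a point of the ray nearest to $G$. Then $|s_2-s_1|\le2D+O(E)$, so $E(s_2)\le CE$. If $E_1$ is small, Lemma \ref{lem:strebel} applies at $\rho(s_2)$ as well. Together with Lemma \ref{lem:length} it gives
$$l_{\rho(s_2)}(\gamma_i)=e^{2(s-s_2)}l_i\,(1+O(E)),\qquad l_G(\gamma_i)=\frac{\pi l_i}{\pi+ut_i}\,(1+O(E)).$$
The ratio of the lengths of two curves differs between $G$ and $\rho(s_2)$ by a factor of at most $e^{4d_\teich(G,\rho)}$. Taking curves of largest and smallest weight, we obtain $d_\teich(G,\rho)\ge D-O(E)$.

Now let $E>E_1$, and put $s'=s+\frac12\log(E/E_1)$. The first case applies at $s'$. The maps $\gr_{u\lambda}$ are Lipschitz for $d_\teich$ with a constant independent of $u$ \cite{CDR}. Hence $d_\teich(G,\rho)\le C+C\log(E/E_1)$. Both $d_\teich(G,\rho)$ and $D$ are therefore $O(\log(1+E))$.
\end{proof}

For a single curve we have $k_{\max}=k_{\min}$, and the inequality $E\le t_1^2/b_1$ gives $m_1\ge\pi/L-1$ along the whole ray. For small $L$ the only error is then that of Lemma \ref{lem:straight}. This gives the bound $O(e^{-\pi^2/L})$ mentioned in the introduction.

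\section{Optimality of the estimates}\label{sec:opt}

Both lower bounds concern suprema which are nondecreasing in $L$. It is therefore enough to prove them for all sufficiently small and all sufficiently large $L$.

\subsection{The iteration theorem}
In this subsection the constants are absolute again.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\textbf{Short curves.} Let $l=L$ be small. Choose $X$ containing a pair of pants with boundary lengths $l,l,1$. Call the first two boundary curves $\gamma_1$ and $\gamma_2$. They may be the same curve of $S$ or two different curves, and both cases occur on every $S$. Let $\lambda=2\pi\gamma_2$ and $\eta=s\gamma_1$, and define $Y,Z,W$ as before. Then $M=M_1$ is $3\pi/l$ in the first case and $\pi/l$ in the second. We claim that
\begin{equation}\label{eq:gain}
\pi/l_Y(\gamma_1)\ge M+cl^2 .
\end{equation}

The function $v=\log(h_{0,M}/j_1^*h_Y)$ is nonnegative on $A(0,M)$. Lift the common perpendicular of the two short boundary curves of the pants. It has length $2\log(1/l)+O(1)$ and joins two boundary geodesics $g_1,g_2$ of a component $P$ of $\wt X\setminus\wt\Gamma$. A point $p\in P$ has heights $y_1,y_2\le\pi/(2l)$ in the two annular covers, given by $\sin(ly_k)=1/\cosh d_X(p,g_k)$.

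Choose $p$ on the perpendicular with $y_2=1$. It lies in the collar of $g_2$ and hence outside that of $g_1$, so $y_1\le1/2$. Also $d_X(p,g_1)=\log(1/l)+O(1)$, so $y_1\ge c$. Put
$$\psi(y)=\log\frac{h_{0,\pi/l}(y)}{h_{0,3\pi/l}(y)}=\frac4{27}\,l^2y^2+O(l^4)\qquad(0<y\le1),$$
and note that $\psi\geq0$. By \eqref{eq:schwarz}, applied at $g_2$, we have $\log(h_X/h_Y)\ge\psi(1)$ at $p$. At the point of $A(0,M)$ which represents $p$ with respect to $g_1$ we therefore have
$$v\ge\psi(1)-\psi(y_1)\ge l^2/10 .$$

Both metrics in the definition of $v$ have curvature $-1$. So $\Delta v=h_{0,M}^2(1-e^{-2v})=Vv$ with $0\le V\le2h_{0,M}^2$. The coefficient $V$ is bounded on $A(y_1/2,2)$, uniformly in $l$. Harnack's inequality \cite[\S8.8]{GT} gives $v\ge b:=cl^2$ on the whole circle $y=1$. On this circle
$$j_1^*h_Y\le e^{-b}h_{0,M}\le\frac{h_{0,M}}{1+b}\le h_{-b,M},$$
where the last step uses that $x/\sin x$ is increasing. Moreover $h_{0,M}/h_{-b,M}\to1$ as $y\to M$. The maximum principle gives $j_1^*h_Y\le h_{-b,M}$ on $A(1,M)$. Evaluating on the circle $y=(M-b)/2$ proves \eqref{eq:gain}.

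Put $k=1+s/\pi$, and choose $s\in2\pi\NN$ so large that $kb\ge24l^2$. By \eqref{eq:schwarz} and \eqref{eq:gain}, $\pi/l_Z(\gamma_1)\ge k(M+b)$. By Lemma \ref{lem:length}, $\pi/l_W(\gamma_1)\le kM+12l^2\le k(M+b/2)$. Hence
$$d_\teich(Z,W)\ge\frac12\log\frac{M+b}{M+b/2}\ge cl^3 .$$

\textbf{Long curves.} Let $\gamma$ have length $l=L$ and lie in a one-holed torus in $X$ whose geodesic boundary $\alpha$ has length $1$. Put $\lambda=2\pi\gamma$, $\eta=s\gamma$ and $l'=l_Y(\gamma)$. By \eqref{eq:schwarz}, $l_Y(\alpha)\le1$.

The cover of $Y$ belonging to the one-holed torus consists of a convex core of area $2\pi$ and a funnel. On the funnel, divide the hyperbolic metric by $\cosh r$, where $r$ is the distance to the core. The resulting metric has total area at most $2\pi+\pi/2$. Projection to the core still does not increase length, so every loop homotopic to $\gamma$ has length at least $l'$. The grafting cylinder has modulus $2\pi/l$ and lifts to this cover. Hence $(l')^2\cdot2\pi/l\le5\pi/2$, that is, $l'\le\sqrt{5l/4}$.

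The new cylinder of $Z$ shows that the extremal length of $\gamma$ satisfies $\Ext_Z(\gamma)\le l'/s$. The Thurston metric of $W=\gr_{(3s+2\pi)\gamma}X$ shows that
$$\Ext_W(\gamma)\ge\frac{l^2}{(3s+2\pi)l+2\pi|\chi(S)|}\ge\frac l{4s}$$
for large $s\in2\pi\NN$. Therefore $e^{2d_\teich(Z,W)}\ge l/(4l')\ge\sqrt L/5$.
\end{proof}

\subsection{The radius of the tube}
We use the notation of Section \ref{sec:teich}, with $l_i$, $m_i$, $c_i$ and $E$ taken on $X$. Constants may depend on $S$ and $\lambda$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:teich} ii)]
For every $X$ we have
$$\lim_{u\to\infty}u\,\Ext_{\gr_{u\lambda}X}(\gamma_i)=\frac{l_i}{t_i},\qquad\lim_{s\to\infty}e^{2s}\,\Ext_{\rho(s)}(\gamma_i)=\frac1{m_i}.$$
This follows by an argument of Kerckhoff \cite{K1}. The upper bounds come from the $i$-th cylinder. For the lower bounds, take the Thurston metric, or the flat metric with fixed circumferences, respectively. Set it to zero at those points of the other cylinders whose distance from the boundary exceeds the $i$-th circumference. Loops homotopic to $\gamma_i$ still have length at least this circumference, and the area exceeds that of the $i$-th cylinder by a bounded amount.

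As $u\to\infty$, the surfaces $\gr_{u\lambda}X$ leave every compact set. By part i) they stay at bounded distance from $\rho$, so their nearest points on $\rho$ tend to infinity. Comparing ratios of extremal lengths gives
\begin{equation}\label{eq:radius}
r_\lambda(L)\ge\frac14\log\frac{t_i\,m_jl_j}{t_j\,m_il_i}=\frac14\log\frac{c_il_j}{c_jl_i}
\end{equation}
for all $i,j$ and all $X$ on which $\lambda$ has length at most $L$. Number the curves so that $t_1=t_{\max}$ and $t_2=t_{\min}$.

\textbf{Small $L$.} Take $l_i=L$ for $i\ne2$ and let $l_2\to0$. By \eqref{eq:area} and Lemma \ref{lem:strebel}, $m_2l_2\to\pi$. The first cylinder of $q$ lifts to an essential annulus in $A(0,\pi/L)$ of hyperbolic area at most $2\pi|\chi(S)|$. Put $y_1=1/(4\pi|\chi(S)|)$. Since $h_{0,\pi/L}(y)\ge1/y$, the part of this annulus below height $y_1$ has Euclidean area at most $y_1/2$. Its modulus is at most its total Euclidean area, so $m_1\le\pi/L-y_1/2$. Now \eqref{eq:radius}, with $i=1$ and $j=2$, gives the claim.

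\textbf{Large $L$.} Choose a simple closed curve $\alpha$ which crosses $\gamma_1$ essentially and is disjoint from $\gamma_2$. Extend $\alpha$ and $\gamma_2$ to a pants decomposition. Give $\alpha$ length $\epsilon$, give all other pants curves length $1$, and fix the twists. All $l_i$ are then at most $C\log(1/\epsilon)$ for small $\epsilon$ (see \cite[\S2.4]{DK}). So we may take $\epsilon=e^{-L/C}$.

The $q$-length of $\alpha$ is at least $t_1$, and that of $\gamma_2$ is $c_2$. By \eqref{eq:collar},
$$t_1^2\le E\cdot\Ext_X(\alpha)\le\epsilon E,\qquad c_2^2\le E\cdot\Ext_X(\gamma_2)\le E .$$
Since $E=\sum t_ic_i$, some index $i$ has $c_i\ge E/C$. For this index
$$\frac{c_il_2}{c_2l_i}\ge\frac{\sqrt E}{CL}\ge\frac{t_1}{CL\sqrt\epsilon},$$
which grows exponentially in $L$. By \eqref{eq:radius}, $r_\lambda(L)$ grows at least linearly, and the proof is complete.
\end{proof}

\end{document}
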